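# Tight parameterized approximation of α-edge-crossing width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Kwon and Lee gave a quadratic-time FPT algorithm that, for a graph of α-edge-crossing width at most $k$, finds a decomposition with crossing number at most $5k+2\alpha^2$. We improve the guarantee to $2k+\alpha^2$ in linear FPT time. For every fixed $\alpha$ and $\varepsilon>0$ we improve it to $(1+\varepsilon)k$ in FPT time. Unless FPT = W[2], the guarantee $k+o(k)$ is impossible for every fixed $\alpha$, and the term $\alpha^2$ cannot be replaced by $o(\alpha^2)$ when $\alpha$ is a parameter.

## 1. Introduction

An *α-decomposition* of a graph $G$ is a tree $T$ with disjoint, possibly empty, *bags* $X_t$ ($t\in V(T)$) of size at most $\alpha$ that cover $V(G)$. A *branch* at $t$ is the union of the bags in a component of $T-t$. An edge *crosses* $t$ if its ends lie in different branches at $t$, and $\mathrm{cr}(t)$ is the number of such edges. The *crossing number* of the decomposition is $\max_t\mathrm{cr}(t)$. Its minimum over all α-decompositions is the *α-edge-crossing width* $\mathrm{ecrw}_\alpha(G)$.

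The input is a simple $n$-vertex graph $G$ and positive integers $\alpha,k$. An algorithm has *guarantee* $g$ if it either returns an α-decomposition with crossing number at most $g$, or correctly reports that $\mathrm{ecrw}_\alpha(G)>k$.

**Previous results.** Chang, Kwon and Lee [7] introduced the parameter. Adapting a method of Kim et al. [11], they obtained guarantee $5k+2\alpha^2$ in time $2^{O((\alpha+k)\log(\alpha+k))}n^2$. To my knowledge this is still the best FPT guarantee, even for $\alpha=1$, and no hardness result was known for fixed $\alpha$. The condition $\mathrm{ecrw}_\alpha(G)=0$ says that $G$ has tree-partition-width at most $\alpha$. Bodlaender, Groenland and Jacob [4] proved that deciding this is W[$t$]-hard for every $t$, with parameter $\alpha$.

**New results.**

**Theorem 1.** For rational $0<\varepsilon\le1$, there is a deterministic algorithm with guarantee $(1+\varepsilon)k$ and running time $2^{O(k^2\log k)}n^{O(\alpha/\varepsilon)}$.

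**Theorem 2.** There is a deterministic algorithm with guarantee $2k+\alpha^2$ and running time $f(\alpha,k)\,n$, for a computable function $f$.

**Theorem 3.** Assume FPT ≠ W[2], and let $f,g$ be computable.

- **(a)** Fix any $\alpha\ge1$. If $g(k)=o(k)$, no algorithm with guarantee $k+g(k)$ runs in time $f(k)n^{O(1)}$.
- **(b)** If $g(\alpha,1)=o(\alpha^2)$, no algorithm with guarantee $g(\alpha,k)$ runs in time $f(\alpha,k)n^{O(1)}$.

Theorems 1 and 3(a) determine the best FPT approximation ratio for every fixed $\alpha$: each ratio $1+\varepsilon$ is attainable, and $1+o(1)$ is not. Theorem 3 also shows that the exponent in Theorem 1 must depend on both $\varepsilon$ and $\alpha$. Theorem 2 improves both terms of the guarantee in [7] and the dependence on $n$, at the cost of a larger dependence on the parameters.

**Sources of ideas.** Theorem 1 uses contraction of well-linked sets with small boundary (as in, for example, [8]), tree packing for cut enumeration [10, 13], and shifting [2]. Its key step is Lemma 4, which assigns the costs of different contractions to different nodes. Theorem 2 applies the dealternation and "stain" method of Bojańczyk and Pilipczuk [6], which builds on Bodlaender and Kloks [5], to a rooted relaxation of the crossing number.

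## 2. Preliminaries

Auxiliary graphs may have parallel edges. Contraction keeps parallel edges and discards loops. Write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. Write $\partial A$ for the set of edges with exactly one end in $A$, and $d(A)=|\partial A|$. A vertex set is *connected* if it is nonempty and induces a connected graph.

Each edge $tt'$ of $T$ divides the vertices into two *sides*. Let $S$ be the side of $t'$. An edge of $\partial S$ crosses $t$ unless it has an end in $X_t$, and crosses $t'$ unless it has an end in $X_{t'}$. Hence

$$e(X_t,S)\le \mathrm{cr}(t')+e(X_t,X_{t'}),\qquad d(S)\le \mathrm{cr}(t)+\mathrm{cr}(t')+e(X_t,X_{t'}).\tag{1}$$

In a rooted decomposition, $V_t$ is the union of the bags at $t$ and its descendants. A *$q$-layout* of a set $S\subseteq V(H)$ is a rooted α-decomposition of $H[S]$ with the following property: if we give the root a new parent with bag $V(H)\setminus S$, every node is crossed by at most $q$ edges of $H$.

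Taking induced subgraphs does not increase $\mathrm{ecrw}_\alpha$, and decompositions of different components can be joined without new crossings. Our algorithms therefore assume that $G$ is connected.

## 3. The approximation scheme

Put

$$\delta=\Big\lfloor\frac{\varepsilon k}{4\alpha}\Big\rfloor,\qquad K=k+(\alpha+1)\delta\le 2k,\qquad N=2(\alpha+k),\qquad \ell=N^{\delta}.$$

We contract certain sets with at most $\delta$ boundary edges, solve the contracted graph exactly, and recurse into the contracted sets.

### 3.1 Contractible sets

A connected set $Z$ is *contractible* if $d(Z)\le\delta$ and $Z$ contains $N$ disjoint connected sets, its *cores*, such that

$$d(Y)\ge d(Z)\quad\text{whenever }Y\subseteq Z\text{ contains a core.}\tag{2}$$

**Lemma 4.** Let $\mathrm{ecrw}_\alpha(G)\le k$, and let $\mathcal Z$ be a family of disjoint contractible sets of $G$. The graph $G/\mathcal Z$ obtained by contracting each of them satisfies $\mathrm{ecrw}_\alpha(G/\mathcal Z)\le K$.

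*Proof.* Take an α-decomposition with crossing number at most $k$. For each core $B$ of each $Z\in\mathcal Z$, let $T_B$ be the minimal subtree containing the nodes whose bags meet $B$. If $t\in T_B$, then $B$ meets $X_t$ or contains an edge crossing $t$. All the cores are disjoint, so

$$\text{every node lies in at most }\alpha+k\text{ of the trees }T_B.\tag{3}$$

Call a node $s$ *good for $Z$* if, for every $t\ne s$, the branch at $t$ in the direction of $s$ contains a core of $Z$.

Suppose that two cores $B,B'$ of $Z$ have disjoint trees. Then the node $s$ of $T_B$ nearest to $T_{B'}$ is good for $Z$. Indeed, the first edge from $s$ towards $T_{B'}$ separates the two trees. For any $t\neq s$, the tree on the side of this edge not containing $t$ lies in the same component of $T-t$ as $s$.

Among the core trees of $Z$, those that meet all the others have a common node, by the Helly property of subtrees. By (3) there are at most $\alpha+k$ of them. So for at least $\alpha+k$ cores $B$ of $Z$, the tree $T_B$ contains a node good for $Z$. By (3) again, any $j$ members of $\mathcal Z$ together have at least $j$ good nodes. Hall's theorem gives **distinct** nodes $t_Z$ with $t_Z$ good for $Z$.

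One at a time, move each $Z$ into a new leaf bag adjacent to $t_Z$. Leaves are never crossed. Consider the effect of one move on an original node $t$. Only edges of $\partial Z$ can begin to cross $t$, so $\mathrm{cr}(t)$ grows by at most $\delta$.

If $t\ne t_Z$ and $X_t\cap Z=\emptyset$, it does not grow at all. To see this, let $Y$ be the part of $Z$ in the branch at $t$ towards $t_Z$. It contains a core, so (2) gives

$$e(Y,Z\setminus Y)\ge e(Z\setminus Y,V(G)\setminus Z).$$

The edges counted on the left stop crossing $t$, and only those counted on the right can start to cross it.

Each node is therefore affected by at most $\alpha+1$ moves, and the final crossing number is at most $K$. Now contract each new leaf bag to one vertex. ∎

The next lemma ensures that repeated contraction accumulates no further error.

**Lemma 5.** Let $\mathcal Z$ be a family of disjoint contractible sets of $G$. The preimage of a contractible set of $G/\mathcal Z$ is contractible in $G$.

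*Proof.* For $Z\in\mathcal Z$ and any $Y\subseteq V(G)$, we claim that

$$\min\{d(Y\cup Z),\,d(Y\setminus Z)\}\le d(Y).\tag{4}$$

If $Y$ contains a core of $Z$, then $d(Y\cap Z)\ge d(Z)$, and submodularity gives $d(Y\cup Z)\le d(Y)$. If $Y$ is disjoint from a core, apply this to the complement of $Y$. Otherwise every core contains an edge of $\partial Y$, and $d(Y\cup Z)\le d(Y)-N+\delta\le d(Y)$.

Let $Z^*$ be the preimage of a contractible set, and take the preimages of its cores as cores. All these sets are connected, and $d(Z^*)\le\delta$. Suppose that $Y\subseteq Z^*$ contains a core. By (4), we can add or remove each member of $\mathcal Z$ that $Y$ splits, without increasing $d(Y)$. The result still contains the core and lies in $Z^*$. It is the preimage of a set in $G/\mathcal Z$, so (2) in $G/\mathcal Z$ gives $d(Y)\ge d(Z^*)$. ∎

**Lemma 6.** Let $H$ be connected. Given $Z\subsetneq V(H)$ with $d(Z)\le\delta$, and a path on $\ell$ vertices in $H[Z]$, one can find a contractible subset of $Z$ in polynomial time.

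*Proof.* We maintain a set $Z$ and a path in it on at least $N^{d(Z)}$ vertices. Replace $Z$ by the component of $H[Z]$ containing the path. This does not increase $d(Z)$, and $d(Z)\ge1$ because $H$ is connected.

Take $N$ disjoint subpaths with $N^{d(Z)-1}$ vertices each. Test (2) for each of them by a minimum cut computation. If all pass, $Z$ is contractible. Otherwise some subpath lies in a set $Y\subseteq Z$ with $d(Y)<d(Z)$, and we continue with $Y$ and that subpath. ∎

### 3.2 Solving the contracted graph

A decomposition is *normal* if both sides of every tree edge are connected.

**Lemma 7.** A connected multigraph $H$ with $\mathrm{ecrw}_\alpha(H)\le K$ has a normal α-decomposition with crossing number at most $K$.

*Proof.* Among α-decompositions with crossing number at most $K$, minimize the sum of $d(S)^2$ over the tree edges, where $S$ is either side. Subject to this, minimize $|V(T)|$. No side is empty, since its subtree could be deleted.

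Suppose that a branch at $t$ splits into nonempty sets $S_1,S_2$ with no edge between them. Replace its subtree by two copies attached to $t$, with bags restricted to $S_1$ and $S_2$ respectively. An edge crossing a copy of a node crossed the original node, and the crossings at other nodes are unchanged.

For each duplicated tree edge, a term $(a_1+a_2)^2$ of the sum becomes $a_1^2+a_2^2$. For the edge at $t$ we have $a_i=d(S_i)>0$. So the sum decreases, a contradiction. ∎

Let $X\subseteq V(H)$ with $|X|\le\alpha$, and let $C$ be the vertex set of a component of $H-X$. A set $F\subseteq E(H[C])$ is *relevant for $(X,C)$* if some normal α-decomposition with crossing number at most $K$ has a node $t$ with $X_t=X$ whose crossing edges inside $C$ are exactly $F$. In that case $|F|\le K$. Since branches are connected, the components of $H[C]-F$ are exactly the branches at $t$ that meet $C$.

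**Lemma 8.** Let $H$ be connected. Suppose that for every $(X,C)$ we are given a list of edge sets that includes all relevant sets. In time polynomial in the total input size, we can find an α-decomposition of $H$ with crossing number at most $K$, or decide that none exists.

*Proof.* For a listed set $F$, call the components of $H[C]-F$ its *pieces*. We repeatedly apply the following rule to sets $S$ that are pieces or equal to $V(H)$.

Mark an unmarked $S$ if there are a set $X\subseteq S$ with $|X|\le\alpha$ and a listed set $F_C$ for each component $C$ of $H-X$, such that

- $\sum_C|F_C|\le K$, and
- every piece of every $F_C$ is either $V(H)\setminus S$ or a marked subset of $S$.

For given $S$ and $X$, the rule is tested by minimizing $|F_C|$ separately for each $C$.

When we mark $S$, we build a $K$-layout of it. The root bag is $X$, and the layouts of the pieces inside $S$ are attached to the root. Only edges of the sets $F_C$ cross the root.

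Conversely, if $\mathrm{ecrw}_\alpha(H)\le K$, root the decomposition given by Lemma 7. By induction from the leaves, every $V_t$ is eventually marked, including $V(H)$. ∎

To build short lists we use a standard packing fact.

**Packing fact.** If a set of terminals in a multigraph is pairwise $\lambda$-edge-connected, one can find in polynomial time $\lambda$ edge sets, each connecting all terminals, such that every edge belongs to at most two of them.

To obtain these sets, double every edge. In an Eulerian multigraph, any vertex can be completely split off while preserving the edge-connectivity between all other pairs [14]. Splitting off the nonterminals leaves a $2\lambda$-edge-connected multigraph on the terminals. It has $\lambda$ edge-disjoint spanning trees [15], which can be found by matroid union. Undo the splittings in these trees.

**Lemma 9.** Let $\delta\ge1$. Let $H$ be a connected multigraph with at most $n$ vertices, at most $n^2$ edges, and edge multiplicities at most $\delta$. Let $W\subseteq V(H)$ with $1\le|W|\le\delta$. In time $2^{O(k^2\log k)}n^{O(\alpha/\varepsilon)}$ one can find either a contractible set disjoint from $W$, or lists as required in Lemma 8.

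*Proof.* Since $\delta\ge1$, we have $\alpha\le k$ and $\ell=2^{O(k\log k)}$. There are $n^{O(\alpha)}$ pairs $(X,C)$. Fix one.

Let $A$ consist of the vertices of $C$ that lie in $W$ or have a neighbour in $X$. It is nonempty. If a relevant set exists, then $C$ is a union of at most $K+1$ branches, and (1) gives

$$|A|\le\delta+(K+1)(2K+\alpha^2\delta)=k^{O(1)}.$$

If this bound fails, output the empty list. Otherwise list $\emptyset$. We describe a sequence of guesses that produces any given nonempty relevant set $F$. The algorithm tries all guesses and lists all sets produced.

**Step 1: find long paths that avoid $F$.** Take a spanning forest of $H[C]$ in which each tree contains exactly one vertex of $A$, its root. For $j\ge0$, *layer* $j$ consists of the forest edges whose lower end has depth in $(j\ell,(j+1)\ell]$. Since $|F|\le K$, we can guess a residue modulo $K+1$ whose layers contain no edge of $F$. Let $R$ be the union of these layers.

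A *blob* is a component of the graph $(C,R)$ that contains a path with $\ell$ edges. Put $L=(K+1)\ell$. A vertex at depth $(j+1)\ell$, where $j$ is a chosen layer, lies in a blob. So every vertex of $C$ reaches $A$ or a blob by going up fewer than $L$ forest edges.

**Step 2: connect the blobs to $A$.** For every blob disjoint from $A$, compute a minimum cut between it and $A$ in $H[C]$. Suppose that one such cut has at most $\delta$ edges. Its blob side avoids $A$, so it avoids $W$ and has at most $\delta$ boundary edges in $H$. Lemma 6 gives the required contractible set, and we stop.

Otherwise, identify $A$ and all blobs meeting it into one terminal, and contract every other blob into its own terminal. The terminals are pairwise $(\delta+1)$-edge-connected. Apply the packing fact. One of the resulting edge sets, $J$, satisfies

$$|J\cap F|\le\frac{2K}{\delta+1}\le\frac{16\alpha}{\varepsilon}.$$

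Guess $J$. Guess the set $F_0$ consisting of $J\cap F$ and one arbitrary edge of $F$. There are $n^{O(\alpha/\varepsilon)}$ choices for $F_0$.

Give length $0$ to the edges of $R\cup(J\setminus F_0)$, and length $1$ to all other edges. Every edge of $F$ has length $1$.

**Step 3: find the rest of $F$.** Suppose that we know a set $F'$ with $F_0\subseteq F'\subsetneq F$. Let $A'$ consist of $A$ and the ends of the edges of $F'$, and put $H'=H[C]-F'$.

*(i) Every vertex of $C$ has distance less than $L$ from $A'$ in $H'$.*

Walk along fewer than $L$ forest edges to $A$ or a blob, and then along $R\cup J$ to $A$. Stop at the first vertex of $A'$. The resulting walk uses no edge of $F'$ and has length less than $L$.

*(ii) Two vertices of $A'$ in the same component of $H'$ have distance at most $2L|A'|$.*

Assign each vertex to a nearest vertex of $A'$. By (i), adjacent vertices are assigned to vertices at distance less than $2L$. So the two given vertices are joined by a sequence of distinct vertices of $A'$ with consecutive distances less than $2L$.

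*(iii) Some component of $H'$ contains two vertices of $A'$ from different branches.*

Let $D$ be a component of $H'$ containing an edge of $F\setminus F'$. It is a union of at least two branches, and it meets $A'$ by (i). Suppose that $D\cap A'$ lies in one branch $B$. Then $D\setminus B$ is nonempty and avoids $A'$, so all its outside neighbours in $H$ lie in $B$. By normality $V(H)\setminus B$ is connected, so it equals $D\setminus B$. But an edge of $F_0$ has an end outside $B$, and that end belongs to $A'$. This is a contradiction.

Guess a pair as in (iii) and compute a shortest path between its vertices in $H'$. The path contains an edge of $F\setminus F'$. By (ii), there are at most $2L|A'|$ candidates for this edge. Guess it and add it to $F'$. We abandon any sequence of guesses that violates this bound.

We repeat Step 3 at most $K$ times, with $k^{O(1)}\ell$ choices each time. This gives the stated running time. ∎

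### 3.3 Proof of Theorem 1

If $\delta=0$, then $K=k<4\alpha/\varepsilon$. List all sets of at most $k$ edges and apply Lemma 8. Now assume $\delta\ge1$.

We describe a procedure whose input is a connected set $S$ with $d_G(S)\le\delta$. It returns a $(1+\varepsilon)k$-layout of $S$ in $G$, or correctly rejects. The theorem is the case $S=V(G)$.

Let $W$ be the set of vertices of $S$ with a neighbour outside $S$. If $S=V(G)$, let $W$ consist of an arbitrary vertex instead. We maintain a family $\mathcal Z$, initially empty, of disjoint contractible sets of $G[S]$ that avoid $W$. Put $H=G[S]/\mathcal Z$. Its edge multiplicities are at most $\delta$, because contracted vertices have degree at most $\delta$.

Apply Lemma 9 to $H$ and $W$. If it finds a contractible set, add the preimage to $\mathcal Z$, remove the old members it contains, and repeat. Lemma 5 preserves the invariant, and $H$ becomes smaller.

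Within $n$ rounds we obtain lists and apply Lemma 8. If $\mathrm{ecrw}_\alpha(H)>K$, then $\mathrm{ecrw}_\alpha(G)>k$ by Lemma 4, and we reject. Otherwise, root the resulting decomposition of $H$ arbitrarily.

Every $Z\in\mathcal Z$ avoids $W$, so $d_G(Z)=d_{G[S]}(Z)\le\delta$. Call the procedure on each $Z$, and reject if any call rejects. Remove the vertex representing $Z$ from its bag, and attach the layout of $Z$ below that bag.

Nodes inside these layouts already satisfy the bound. A node $t$ of the decomposition of $H$ can be crossed only by

- the at most $K$ edges that crossed it in $H$,
- the at most $\alpha\delta$ edges incident with contracted vertices of its bag, and
- the at most $\delta$ edges of $\partial_G S$.

The total is at most $k+(2\alpha+2)\delta\le k+4\alpha\delta\le(1+\varepsilon)k$.

The sets $W$ of different calls are nonempty and disjoint, so there are at most $n$ calls. The running time follows. ∎

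## 4. Guarantee $2k+\alpha^2$ in linear time

In this section $K=2k+\alpha^2$.

### 4.1 Elimination trees

The *load* of a connected subgraph $R$ of $G$ is the number of edges in $E(G)\setminus E(R)$ with at least one end in $V(R)$. An *elimination tree* is a rooted tree in which each node $t$ has a connected subgraph $R_t$ and an *action* $a_t$, subject to three rules:

- The root has subgraph $G$.
- The action $a_t$ is either one edge of $R_t$, or a nonempty set of at most $\alpha$ vertices of $R_t$.
- The subgraphs at the children of $t$ are the components of $R_t-a_t$.

The *cost* of $t$ is the load of $R_t$, plus one if $a_t$ is an edge. The cost of the tree is the maximum cost of a node.

**Lemma 10.**

- **(a)** If $\mathrm{ecrw}_\alpha(G)\le k$, then $G$ has an elimination tree of cost at most $K$.
- **(b)** In an elimination tree of cost at most $K$, take the vertex actions as bags and give the other nodes empty bags. This is an α-decomposition with crossing number at most $K$.

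*Proof.* (a) Root an α-decomposition with crossing number at most $k$. Let $L_t$ consist of $\partial V_t$ and the edges crossing $t$. By (1),

$$|L_t|=\mathrm{cr}(t)+e(X_t,V(G)\setminus V_t)\le2k+\alpha^2.$$

If $c$ is a child of $t$, every edge of $L_t$ with an end in $V_c$ belongs to $\partial V_c\subseteq L_c$.

Call a connected subgraph $R$ *$t$-confined* if $V(R)\subseteq V_t$ and all edges counted in its load belong to $L_t$. The graph $G$ is confined at the root. Given a confined $R$, choose a deepest $t$ for which it is $t$-confined. By the previous observation, $V(R)$ is not contained in $V_c$ for any child $c$.

If $R$ has an edge crossing $t$, take that edge as the action. The cost is at most $|L_t|$, and the resulting components are $t$-confined.

Otherwise $R$ meets $X_t$, and we take $V(R)\cap X_t$ as the action. Again the cost is at most $|L_t|$. Each resulting component lies in one set $V_c$, and the edges newly counted in its load go to $X_t$. So it is $c$-confined. In both cases we continue recursively.

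(b) Here $V_t=V(R_t)$. An edge crossing $t$ has an end in $V_t$. It is either counted in the load of $R_t$, or it is an edge of $R_t$ joining two components of $R_t-a_t$. In the latter case it is $a_t$. ∎

### 4.2 Aligning an elimination tree with a tree decomposition

If $\mathrm{ecrw}_\alpha(G)\le k$, then $G$ has treewidth at most $3k+2\alpha-1$ [7]. We use Korhonen's 2-approximation for treewidth [12]. In time $2^{O(\alpha+k)}n$ we either reject, or obtain a tree decomposition with bags of size at most $w=O(\alpha+k)$. We may assume that its tree $D$ has maximum degree at most three and $O(wn)$ nodes.

An *item* is a vertex or an edge of $G$. Give each item a *home*, a node of $D$ whose bag contains it (both ends, for an edge). Each node is home to at most $w^2$ items.

For a node $t$ of an elimination tree, let $I_t$ be the set of items in the actions of $t$ and of its children. The *stain* of $t$ is the minimal subtree of $D$ containing the homes of all items of $I_t$.

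**Lemma 11.** If $G$ has an elimination tree of cost at most $K$, it has one in which every node of $D$ lies in at most $c=6w(2K+4)+w^2$ stains.

*Proof.* Actions are pairwise disjoint, so elimination trees of $G$ have bounded size. Among those of cost at most $K$, choose one with the most nodes. Subject to this, minimize the sum $\Phi$ of the numbers of edges in the stains.

It suffices to show that each edge of $D$ lies in at most $2w(2K+4)$ stains. Indeed, a node of $D$ has at most three incident edges, and at most $w^2$ stains consist of that node alone.

Fix an edge $h$ of $D$. Colour items red or blue according to the component of $D-h$ containing their home. The stain of $t$ contains $h$ exactly when $I_t$ has both colours. Let $W$ be the intersection of the two bags at $h$. A vertex outside $W$ has the same colour as all its incident edges. Thus, if $R_t$ avoids $W$, it is monochromatic and the stain of $t$ avoids $h$.

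The nonempty sets $V(R_t)\cap W$ form a laminar family, so there are at most $2w$ distinct ones. For each such set $U$, the nodes with $V(R_t)\cap W=U$ form a downward path. Call its last node the *end*, and the rest the *run*. Actions in a run avoid $W$. So do the subgraphs at the *side children* of run nodes, meaning their children off this path.

**Rearranging a run.** Let $R$ be the subgraph at the first node of a run. Divide each action of the run into its red and blue parts, and let $Q$ be any union of these parts. The graph $R-Q$ contains the subgraph at the end. Hence $U$ lies in a single component $M(Q)$ of $R-Q$.

A path in $R$ from an item to $U$ is monochromatic before it first meets $U$. Therefore the red items of $M(Q)$ depend only on the red items of $Q$. So does the number of red edges counted in its load, because every end of a red edge is red or lies in $W$, and $M(Q)$ meets $W$ exactly in $U$. The same holds for blue.

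We may consequently perform the parts in any order that respects the original order within each colour. In every such order, a given part

- lies in the current graph $M(Q)$,
- changes its load by the same amount, and
- splits off the same components, which avoid $W$ and have the colour of that part.

Attaching the old subtrees for these components and for the end gives another elimination tree.

**Every action in a run is monochromatic.** An action with both colours is a vertex action. Perform its two parts separately, starting with the one whose signed change in load is smaller. The intermediate load is at most the average of the loads before and after the action, so it is at most $K$. The new tree has more nodes, a contradiction.

**A run has few colour changes.** Divide the run into maximal monochromatic *blocks*, and let $\Delta(P)$ be the change in load across a block $P$. Suppose that $P_0,P_1,P_2,P_3$ are consecutive blocks with $\Delta(P_1)\ge0\ge\Delta(P_2)$. Exchange $P_1$ and $P_2$. Costs in $P_2$ change by $-\Delta(P_1)$, and costs in $P_1$ change by $\Delta(P_2)$. So no cost increases.

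We claim that $\Phi$ decreases. The set $I_t$ changes only at the last nodes of $P_0,P_1,P_2$. Each of these three sets consists of two nonempty monochromatic *halves*: the actions of the node and its side children, and the action of the next node on the path. The exchange pairs the six halves differently. Before it, all three pairs have both colours. Afterwards only one does. Thus $h$ lies in two fewer stains.

Let $h'$ be another edge of $D$. One component of $D-h'$ is contained in a component of $D-h$, say the red one. Call items with homes in this component of $D-h'$ *green*. Before the exchange, every half containing a green item is paired with a blue half. So the number of the three stains containing $h'$ equals the number of halves containing a green item. After the exchange it is at most this number. Hence $\Phi$ decreases, a contradiction.

Now ignore the first and last blocks of the run. Among the others, a block with $\Delta\ge0$ can only be followed by a block with $\Delta>0$. Loads are integers in $[0,K]$, so there are at most $2K+1$ such blocks, and at most $2K+3$ blocks in all.

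Only the end and the last node of each block can have $h$ in their stains. This gives the bound $2w(2K+4)$. ∎

### 4.3 Proof of Theorem 2

We use the constructive form of Courcelle's theorem [1, 9]. For a monadic second-order (MSO) formula with free set variables and a structure of bounded treewidth, one can find a satisfying assignment, or decide that none exists, in linear time. The constant is computable from the formula and the treewidth.

Our structure consists of the incidence graphs of $G$ and $D$, together with the home relation. It has treewidth $O(w^2)$: to the bag at each node of $D$, add that node, its neighbours, its incident edges, and the items whose home it is.

Consider an elimination tree as in Lemma 11. Its stains can be labelled $1,\dots,c$ so that stains with equal labels are vertex-disjoint. To do this, root $D$ and label the stains greedily in order of the depth of their top nodes. For each label $i$, define

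- $E_i$, the set of edges of $D$ in stains labelled $i$;
- $A_i$, the set of items in the actions of nodes whose stains are labelled $i$;
- $C_i$, the set of items in the actions of the children of these nodes.

These sets determine the tree and its actions. Two items of $A_i$ belong to the same action exactly when their homes are connected in $(V(D),E_i)$. For $x\in A_i$, the action of $x$ is the parent of the action of $y$ exactly when $y\in C_i$ and the two homes are connected in $(V(D),E_i)$.

Both relations are MSO-definable. So an MSO formula depending only on $\alpha$ and $k$ can express the following about $3c$ arbitrary sets $E_i,A_i,C_i$:

1. The sets $A_i$ are disjoint and cover $V(G)$.
2. The classes and the parent relation defined above form a rooted tree.
3. Taking the vertices of $G$ in each class as its bag gives an α-decomposition with crossing number at most $K$.

Condition 3 needs only connectivity in the decoded tree and counting up to fixed bounds.

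If $\mathrm{ecrw}_\alpha(G)\le k$, the formula is satisfiable by Lemmas 10 and 11. So we may reject if it is unsatisfiable. Otherwise we decode a satisfying assignment by computing the components of the $c$ forests $(V(D),E_i)$. The total time is $f(\alpha,k)n$. ∎

## 5. Lower bounds

To *tie* $u$ and $v$ with *strength* $q$, add $q$ new vertices, each adjacent exactly to $u$ and $v$. Every cut separating $u$ and $v$ contains at least $q$ edges of the tie.

### 5.1 Proof of Theorem 3(a)

In Binary Shuffle Product we are given binary words $x_1,\dots,x_r$ and $y$. We must decide whether $y$ is an interleaving of $x_1,\dots,x_r$. This problem is W[2]-hard with parameter $r$ [3]. We may assume that $y=y_1\cdots y_m$ is nonempty and that each letter occurs as often in $y$ as in all the $x_i$ together.

**Lemma 12.** Let $U>\max\{\alpha^2,6(\alpha+4)\}$ be an integer, and put $k=(12r+5)U$. In time polynomial in $U$ and the instance size, one can construct a simple graph $G$ such that

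- $\mathrm{ecrw}_\alpha(G)\le k$ for a yes-instance, and
- $\mathrm{ecrw}_\alpha(G)>k+U/2$ for a no-instance.

The lemma implies Theorem 3(a). Given $r$, search for an admissible $U$ with $g((12r+5)U)\le U/2$. Then $k$ is a computable function of $r$, and an algorithm with guarantee $k+g(k)$ decides the instance. The lemma also shows that deciding $\mathrm{ecrw}_\alpha(G)\le k$ is W[2]-hard for every fixed $\alpha$.

*Proof.* Call each letter occurrence in a word $x_i$ a *job*. Create a vertex $z_J$ for each job $J$. Create *hubs* $b_1,\dots,b_m$, where $b_j$ has letter $y_j$.

We define *tracks*. Each track has a size and a possibly empty sequence of jobs or hubs, taken in their natural order.

- Each word has a *main track* of size $2U$ containing all its jobs.
- Each word has four more tracks, one for each letter and each parity. Such a track contains the jobs with that letter and with that parity of index in the word. Its size is $2U$ for letter $0$ and $3U$ for letter $1$.
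- There are two *control tracks*. One has size $4U$ and contains all hubs. The other has size $U$ and contains the hubs with letter $1$.

The sizes sum to $k$. The tracks containing a given job or hub have total size $4U$ if its letter is $0$, and $5U$ if its letter is $1$.

For a track of size $q$, create $q$ paths, called *routes*. All vertices of a route other than hubs are new, and are called *private*. Each route has a private first vertex and a private last vertex. Between these:

- A route of a word track has one private vertex for each job $J$ of the track, in order. This vertex is tied to $z_J$ with strength $14U$.
- A route of a control track visits the hubs of the track in order, with one private vertex between consecutive hubs.

Finally, create two sets $S,S'$ of $\alpha$ new vertices each, and choose $s\in S$ and $s'\in S'$. Tie $s$ to every other vertex of $S$ with strength $3k$, and to the first vertex of every route with strength $k$. Do the same for $s'$, using $S'$ and the last vertices.

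**A shuffle gives a decomposition.** Start with a path of bags $S,\{b_1\},\dots,\{b_m\},S'$. Insert each internal private vertex of a control route as a singleton bag between its two hubs. Call this path the *spine*.

All remaining bags are singletons. Attach the first vertices to $S$ and the last vertices to $S'$. Attach $z_J$ to the hub matched with $J$ by the shuffle, and attach the private vertices for $J$ to $z_J$. Attach the middle vertices of each tie as leaves at its end farther from the spine. For ties within $S$ or $S'$, attach them to that bag.

Only route edges cross spine nodes. At a hub, the routes through the hub contribute zero, the routes through the matched job contribute two each, and all other routes contribute one each. Since the letters agree, the total is $k$. At other spine nodes each route contributes at most one.

Off the spine, first and last vertices are crossed $k$ times, each $z_J$ at most $10U$ times, and private job vertices $14U$ times. So the crossing number is at most $k$.

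**A decomposition gives a shuffle.** Take an α-decomposition with crossing number at most $k+U/2$. By (1), every side has fewer than $3k$ boundary edges. So $S$ and $S'$ fill the bags of two distinct nodes $p$ and $p'$. Moreover, a side avoiding $s$ contains at most two first vertices, and a side avoiding $s'$ contains at most two last vertices.

Let $P$ be the tree path from $p$ to $p'$. The *position* of a vertex is the node of $P$ nearest to its bag. A route is *regular at* $u\in P$ if it starts at position $p$, ends at position $p'$, and has no private vertex in $X_u$. All but at most $\alpha+4$ routes are regular at $u$.

Let $\sigma(u)\in\{0,4U,5U\}$ be the number of routes that visit a hub in $X_u$. Every other regular route avoids $X_u$ and has its ends in different branches at $u$, so it has an edge crossing $u$. Thus at least $k-5U-\alpha-4$ route edges cross $u$, and fewer than $6U$ tie edges do.

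*All private vertices for a job $J$ have the position of $z_J$.* Otherwise some edge $uu'$ of $P$ separates the ends of a tie of strength $14U$. But the argument for (1) shows that fewer than $12U+\alpha^2<14U$ tie edges join its two sides. Call the common position the position of $J$.

*No job has position $p$ or $p'$.* Suppose that $J$ has position $p$. Since $X_p=S$, all private vertices for $J$ lie in the same branch at $p$ as $z_J$; otherwise $14U$ tie edges cross $p$. This branch contains at most two first vertices. So at least $4U-6$ regular routes through $J$ both enter and leave it. This gives

$$\mathrm{cr}(p)\ge(k-4)+(4U-6)>k+U/2,$$

a contradiction. The case of $p'$ is symmetric.

Now let $u$ be an internal node of $P$. If a word track has a job at position $u$, each of its regular routes enters and leaves a branch off $P$, so it crosses $u$ at least twice. Call the track *reversed at $u$* if, in addition, a later job of the track has a position before $u$. Its regular routes then cross $u$ at least three times.

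Let $\tau(u)$ be the total size of the word tracks with a job at position $u$, counting reversed tracks twice. Then

$$k+U/2\ \ge\ \mathrm{cr}(u)\ \ge\ k-\sigma(u)+\tau(u)-3(\alpha+4).\tag{5}$$

Both $\sigma(u)$ and $\tau(u)$ are multiples of $U$, and $3(\alpha+4)<U/2$. Therefore

$$\tau(u)\le\sigma(u)\le5U.\tag{6}$$

The two tracks of one job already contribute at least $4U$ to $\tau(u)$. A reversal or a third track would add at least $2U$. So no track is reversed, and all jobs at a given position belong to the same two tracks.

In particular, positions are nondecreasing along every word. Consecutive jobs of a word have different parities, so their positions differ. Jobs of different words also have different positions. Thus the $m$ jobs occupy $m$ distinct positions.

By (6), the bag at each of these positions contains a hub, and hence exactly one. Also by (6), a job with letter $1$ is matched to a hub with letter $1$. Since the letter counts agree, every job has the letter of its hub.

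It remains to show that the hubs occur in order. Suppose that $b_{j+1}$ precedes $b_j$ on $P$, and let $u$ be the node of $b_j$. Every regular route of the larger control track crosses $u$ on its way from $b_{j+1}$ to its last vertex. We may therefore replace $\sigma(u)$ by $U$ in (5). This gives $\tau(u)\le U$, although a job has position $u$.

Reading the jobs along $P$ therefore gives an interleaving of $x_1,\dots,x_r$ equal to $y$. ∎

### 5.2 Proof of Theorem 3(b)

Deciding whether a graph $G$ has tree-partition-width at most $a$, that is, whether $\mathrm{ecrw}_a(G)=0$, is W[2]-hard with parameter $a$ [4]. Since $g(\alpha,1)=o(\alpha^2)$, we can compute from $a$ a positive integer $q$ with $g(aq,1)<q^2$. Put $\alpha=aq$.

Build $G'$ by replacing each vertex $v$ with a set $M_v$ of $q$ vertices, and each edge $uv$ with all $q^2$ edges between $M_u$ and $M_v$. Tie every pair within each $M_v$ with strength $2q^2+\alpha^2$.

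If $\mathrm{ecrw}_a(G)=0$, then $\mathrm{ecrw}_\alpha(G')=0$. Indeed, replace $v$ by $M_v$ in its bag, and attach the middle vertices of its ties as singleton leaves at that bag.

Conversely, suppose that $G'$ has an α-decomposition with crossing number less than $q^2$. By (1), no tree edge separates a tied pair. So each $M_v$ lies in one bag, and each bag contains at most $a$ such sets. For $uv\in E(G)$, the nodes of $M_u$ and $M_v$ are equal or adjacent, since otherwise $q^2$ edges cross a node between them. Hence $\mathrm{ecrw}_a(G)=0$.

An algorithm with guarantee $g$, run on $(G',\alpha,1)$, would therefore decide a W[2]-hard problem in FPT time. ∎

## 6. Open questions

When $\alpha$ is a parameter, Theorem 3 determines the order of both terms of $2k+\alpha^2$, but not the best constants. It also remains open whether this guarantee can be reached with the parameter dependence $2^{O((\alpha+k)\log(\alpha+k))}$ of [7].
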